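\documentclass[a4paper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\G}{\Gamma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\diam}{\mathop{\rm diam}}
\newcommand{\qed}{\hfill\hbox{\rule{3pt}{6pt}} \medskip}
\newcommand{\proof}{\noindent{\sc Proof. }}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{construction}[theorem]{Construction}

\title{ON THE ORDER OF EVEN GRAPHS:\\ THE G\"OBEL--VELDMAN CONJECTURE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A connected graph of diameter $D\ge 1$ is called {\it even} if each of its vertices has exactly one
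vertex at distance $D$. In [Even graphs, {\em J. Graph Theory} {\bf 10} (1986), 225--239]
G\"obel and Veldman showed that an even graph other than a cycle has at least $3D-1$ vertices, and
conjectured that it has at least $4D-4$. We prove this conjecture. We also determine all graphs
attaining the bound. They are the even prisms with a suitable set of rungs deleted, and the
subdivisions of the $3$-cube in which parallel edges receive equal lengths.

It follows that a non-bipartite even graph has at least $4D-2$ vertices, which is sharp, and that
the prisms are the only symmetric even graphs, and the only even partial cubes, among the extremal
graphs.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We consider finite simple graphs. Let $\G$ be a connected graph with vertex set $V(\G)$ and
distance function $d$. For a nonempty set $X\subseteq V(\G)$ we write $\la X\ra$ for the subgraph
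induced by $X$, and $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$. By
$\diam X$ we mean the largest distance, measured in $\G$, between two vertices of $X$. A cycle is
often identified with its vertex set. It is {\em isometric} if distances along it agree with
distances in $\G$. The {\em sum} of cycles is the symmetric difference of their edge sets.

A connected graph $\G$ of diameter $D\ge 1$ is {\em even} if for every vertex $v$ there is exactly
one vertex $\bar v$, called the {\em antipode} of $v$, such that
$$
  d(v,\bar v)=D .
$$
We put $\bar X=\{\bar v\mid v\in X\}$. An even graph is {\em harmonic} if $v\mapsto\bar v$ is an
automorphism, and {\em symmetric} (or {\em antipodal}) if $d(u,v)+d(u,\bar v)=D$ for all vertices
$u,v$.

Even graphs appear as diametrical graphs in \cite{Mu} and as self-centered unique eccentric point
graphs in \cite{PN}; for later work see \cite{AA,FH,HXX,KK,Po}. Our terminology is that of G\"obel
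and Veldman \cite{GV}. The cycle of length $2D$ is even, and so is the prism
$C_{2D-2}\,\square\,K_2$ for $D\ge 3$. G\"obel and Veldman conjectured that no order between these
two occurs.

\begin{conjecture}[G\"obel and Veldman \cite{GV}]
\label{conj}
An even graph of diameter $D$ that is not a cycle has at least $4D-4$ vertices.
\end{conjecture}

They proved the lower bound $3D-1$, which to our knowledge has remained the best general bound, and
they confirmed the conjecture for symmetric even graphs. They also constructed an even graph of
order $n$ and diameter $D$ whenever $D\ge2$ and $n\ge 4D-4$ is even. Concerning equality,
Al-Addasi and Al-Ezeh \cite{AA} showed that $C_6\,\square\,K_2$ is the only symmetric even graph of
order $12$ and diameter $4$, and Polat \cite{Po} characterized the even prisms among antipodal
partial cubes by their order $4D-4$. For $3$-connected graphs a bound of the form $4D-O(1)$ follows
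from work on the radius, see Harant \cite{Har}. Even graphs, however, need not be $3$-connected.

In this paper we prove Conjecture~\ref{conj} (Theorem~\ref{thm:bound}) and classify the graphs for
which equality holds (Theorem~\ref{thm:class}). In a general even graph the antipodes of adjacent
vertices need not be adjacent, so the antipodal map cannot be used to transfer paths. We use it
only for counting: a set of $2D-2$ vertices containing no antipodal pair forces $4D-4$ vertices.
If the cycles of length less than $2D$ generate the cycle space, such a set can be grown two
vertices at a time. If they do not, there is an isometric cycle of length $2D$, and we find enough
vertices outside it.

The elementary facts that we need are collected below. We include their short proofs.

\begin{proposition}
\label{basic}
Let $\G$ be an even graph of order $n$ and diameter $D\ge 2$. Then the following hold.
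\begin{itemize}
\item[(i)] The map $v\mapsto\bar v$ is an involution without fixed points, and so $n$ is even.
\item[(ii)] $\G$ is $2$-connected.
\item[(iii)] If $\diam X\le r<D$, then every vertex of $\bar X$ is at distance at least $D-r$ from
every vertex of $X$. In particular, $n\ge 2|X|$.
\end{itemize}
\end{proposition}
\proof
Part (i) is immediate from the definition. If $v$ were a cut vertex, a neighbour of $v$ in a
component of $\G-v$ not containing $\bar v$ would be at distance $D+1$ from $\bar v$. This gives
(ii). For (iii), note that $D\le d(u,v)+d(v,\bar u)$ for all $u,v\in X$. \qed

\begin{convention}
\label{conv}
{\em From now on $\G$ is an even graph of order $n$ and diameter $D\ge 2$ that is not a cycle. (The
only even graph of diameter $1$ is $K_2$.) The vertices of a cycle of length $2m$ are indexed by
$\ZZ_{2m}$, and $\|i\|$ denotes the distance from $0$ to $i$ along this cycle. For $0\le w<m$ we
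have
\begin{equation}
\label{eq:arc}
  \|j\|+\|j-w\|\le w+1 \quad\Longrightarrow\quad j\in\{0,1,\ldots,w\}.
\end{equation}
Indeed, the sum on the left is at least $w$ and has the parity of $w$. So it equals $w$, and $j$
lies on the unique shortest arc from $0$ to $w$.}
\end{convention}

\section{Short and long cycles}
\label{sec:cycles}

Let $\G$ be as in Convention~\ref{conv}. We call a cycle of $\G$ {\em short} if its length is less
than $2D$, and {\em long} otherwise. In this section we bound $n$ in two ways, according to whether
or not the short cycles generate all cycles.

\begin{lemma}
\label{lem:long}
Let $\G$ be as in Convention~\ref{conv}. If some cycle of $\G$ is not a sum of short cycles, then
$n\ge 4D-2$.
\end{lemma}
\proof
Let $C$ be a shortest cycle that is not a sum of short cycles. A standard argument shows that $C$
is isometric. Otherwise some path meeting $C$ only in its ends would be shorter than both arcs of
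$C$ between these ends, and $C$ would be the sum of two shorter cycles. As $C$ is long, its length
is $2D$ or $2D+1$. In the second case a vertex of $C$ would have two antipodes. Thus
$C=x_0x_1\cdots x_{2D-1}$ and $\bar x_i=x_{i+D}$.

Since $C$ has no chords and $\G$ is not a cycle, $\G-C$ is nonempty. Let $K$ be one of its
components, and let $S$ be the set of all $w\in\ZZ_{2D}$ such that $x_w$ has a neighbour in $K$.

\medskip\noindent
{\bf Claim 1:} If $w\in S$, then $S$ contains one of $w+1,\ldots,w+D-1$.

\noindent
We may assume that $w=0$. Let $a\in K$ be adjacent to $x_0$. The antipode of $x_{D-1}$ lies on $C$,
so $d(a,x_{D-1})\le D-1$. Let $x_j$ be the first vertex of $C$ on a shortest path from $a$ to
$x_{D-1}$, and let $\ell=d(a,x_j)\ge 1$. Then $j\in S$, and since $C$ is isometric,
$$
  \ell+\|j-(D-1)\|\le D-1 \qquad\hbox{and}\qquad \|j\|\le \ell+1 .
$$
The first inequality gives $j\ne 0$. Together they give $\|j\|+\|j-(D-1)\|\le D$, and Claim 1
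follows from \eqref{eq:arc}.

\medskip\noindent
{\bf Claim 2:} $|K|\ge D-1$.

\noindent
Assume that $0\in S$, and let $p$ be the largest element of $S$ among $1,\ldots,D$. By Claim 1 such
an element exists, and there is $q\in S$ with $D<q\le p+D-1$. The vertices $z_1=x_0$, $z_2=x_p$,
$z_3=x_q$ cut $C$ into three arcs of length at most $D$, and each of these arcs is a shortest path.
Attach each $z_i$ by one edge to a spanning tree of $K$, and let $T$ be the smallest subtree
containing $z_1,z_2,z_3$. It consists of three paths, of lengths $h_1,h_2,h_3\ge 1$, which lead
from a vertex of $K$ to $z_1,z_2,z_3$, respectively. Adding the three inequalities
$h_i+h_j\ge d(z_i,z_j)$ we get $h_1+h_2+h_3\ge D$.

Suppose that equality holds. Then the arc between $z_i$ and $z_j$, together with the
$z_i$-$z_j$ path of $T$, is a cycle of length $2(h_i+h_j)<2D$. The sum of these three short cycles
is $C$, a contradiction. Hence $T$ has at least $D+2$ vertices, and all but three of them lie in
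$K$. This proves Claim 2.

\medskip\noindent
If $\G-C$ has at least two components, then $n\ge 2D+2(D-1)$ by Claim 2. Otherwise $K=\G-C$, and
$\bar C=C$ implies $\bar K=K$. A central vertex of a spanning tree of $K$ is within distance
$|K|/2$ of every vertex of $K$, including its own antipode. Thus $|K|\ge 2D$ and $n\ge 4D$. \qed

In view of this lemma we may concentrate on the following situation.

\begin{convention}
\label{conv1}
{\em Let $\G$ be as in Convention~\ref{conv}, and assume that every cycle of $\G$ is a sum of short
cycles. Being $2$-connected, $\G$ has a cycle, and hence a short one. Let $Z$ be a short cycle of
maximum length and put $m=\lfloor |Z|/2\rfloor$. Note that $\diam Z\le m\le D-1$.}
\end{convention}

\begin{lemma}
\label{lem:grow}
Let $\G$ be as in Convention~\ref{conv1} and let $m\le r\le D-1$. If $X$ is a nonempty set of
vertices with $\diam X\le r$, then
$$
  n\ge 2|X|+4(D-1-r).
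$$
\end{lemma}
\proof
We use downward induction on $r$. The case $r=D-1$ is Proposition~\ref{basic}(iii), so let
$r\le D-2$. It suffices to find distinct $a,b\in N(X)$ with $d(a,b)\le m$. For then
$\diam (X\cup\{a,b\})\le r+1$, and the induction hypothesis gives $n\ge 2(|X|+2)+4(D-2-r)$.

By Proposition~\ref{basic}(iii), a shortest path from $X$ to $\bar X$ has length at least $2$. Let
$x,a,a'$ be its first three vertices, so that $x\in X$ and $a,a'\notin X$. Let $F$ be the set of
edges between $a$ and $X$. Since $\G-a$ is connected, there is a cycle through the edges $xa$ and
$aa'$. It contains exactly one edge of $F$, and it is a sum of short cycles. Therefore some short
cycle $C$ contains an odd number of edges of $F$, and this number is $1$. The path $C-a$ then has
one end in $X$ and the other outside $X$, so it contains a vertex $b\in N(X)$. Clearly $b\ne a$ and
$d(a,b)\le\lfloor |C|/2\rfloor\le m$. \qed

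\section{The main results}
\label{sec:main}

In this section we prove Conjecture~\ref{conj} and then determine when equality holds.

\begin{theorem}
\label{thm:bound}
Every even graph of diameter $D$ that is not a cycle has at least $4D-4$ vertices.
\end{theorem}
\proof
There is nothing to prove for $D=1$. By Lemma~\ref{lem:long} we may thus assume that the graph is
as in Convention~\ref{conv1}. Lemma~\ref{lem:grow} with $X=Z$ and $r=m$ gives
$n\ge 4m+4(D-1-m)=4D-4$. \qed

For a nonempty set $R\subseteq\ZZ_{2m}$, a {\em gap} of $R$ is an arc
$[w,w+g]=\{w,w+1,\ldots,w+g\}$, $g\ge1$, whose ends belong to $R$ and whose other elements do not.
The number $g$ is the {\em length} of the gap.

\begin{convention}
\label{conv2}
{\em Let $\G$ be as in Convention~\ref{conv} and assume that $n=4D-4$. By Lemma~\ref{lem:long},
Convention~\ref{conv1} applies, and Lemma~\ref{lem:grow} becomes
\begin{equation}
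\label{eq:tight}
  |X|\le 2r \qquad\hbox{whenever } \diam X\le r \hbox{ and } m\le r\le D-1 .
\end{equation}
In particular $|Z|=2m$, and so $m\ge 2$. Write $Z=x_0x_1\cdots x_{2m-1}$ and $s=D-m$. Let $y_i$ be
the antipode of $x_{i+m}$, let $H=\la\bar Z\ra$, and let $R$ be the set of all $w\in\ZZ_{2m}$ such
that $x_w$ has a neighbour outside $Z$. Since $d(x_j,x_{i+m})\le m-\|i-j\|$, we have
\begin{equation}
\label{eq:far}
  d(y_i,x_j)\ge s+\|i-j\| \qquad\hbox{for all } i,j .
\end{equation}
We do not assume that $Z$ is isometric, or even induced. The next two lemmas hold for every short
cycle $Z$ of maximum length.}
\end{convention}

\begin{lemma}
\label{lem:legs}
Let $\G$ be as in Convention~\ref{conv2}. Then the following hold.
\begin{itemize}
\item[(i)] Every $a\in N(Z)$ has exactly one neighbour $x_w$ in $Z$, and for all $j$ we have
$d(x_w,x_j)=\|j-w\|$ and $d(a,x_j)=1+\|j-w\|$.
\item[(ii)] Every gap of $R$ has length at most $m-1$.
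\item[(iii)] If $s\ge 2$, then up to a rotation of the indices $R=\{0,g,m,m+g\}$ with $0<g<m$.
\item[(iv)] $\G$ is the union of $\la Z\ra$, of $H$, and of pairwise disjoint $x_w$-$y_w$ paths of
length $s$, one for each $w\in R$, whose inner vertices lie outside $Z\cup\bar Z$.
\end{itemize}
\end{lemma}
\proof
(i) By \eqref{eq:tight} we have $\diam(Z\cup\{a\})>m$, so $d(a,x_k)\ge m+1$ for some $k$. Hence the
only possible neighbour of $a$ in $Z$ is $x_w$ with $w=k+m$. Moreover, the edge $ax_w$ followed by
either half of $Z$ is a shortest path from $a$ to $x_k$. This gives the stated distances.

\smallskip\noindent
(ii) If not, we may assume that $R\subseteq\{0,1,\ldots,m\}$. By (i) we then have
$d(x_w,x_{-1})\ge d(x_w,x_1)$ for all $w\in R$. As $\bar x_1\notin Z$, a shortest path from
$\bar x_1$ to $x_{-1}$ contains some $x_w$ with $w\in R$. Thus
$d(\bar x_1,x_{-1})\ge d(\bar x_1,x_1)=D$, and $\bar x_1$ has two antipodes.

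\smallskip\noindent
(iii) Suppose that three elements of $R$ are pairwise incongruent modulo $m$, and choose a
neighbour outside $Z$ for each of the corresponding vertices. These neighbours are distinct by (i).
Together with $Z$ they form a set of $2m+3$ vertices of diameter at most $m+1\le D-1$, contrary to
\eqref{eq:tight}. So $R$ is contained in the union of two classes modulo $m$. By (ii) it contains
all four elements of this union.

\smallskip\noindent
(iv) If $s=1$, then $n=4m$ and $V(\G)=Z\cup\bar Z$, and the assertion follows from \eqref{eq:far}.
Let $s\ge 2$. By an {\em ear} we mean a path of length at least $2$ that meets $Z$ exactly in its
two distinct ends. Consider an ear of length $\ell$ from $x_w$ to $x_{w'}$. Applying (i) to its
second vertex we get $\ell\ge\|w-w'\|+2$. The ear and a longest arc of $Z$ between its ends form a
cycle of length $\ell+2m-\|w-w'\|>2m$. By the choice of $Z$ this cycle is long, and therefore
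\begin{equation}
\label{eq:ear}
  \ell\ge 2s+1 .
\end{equation}
As $\G$ is $2$-connected, an ear starts at $x_w$ for each $w\in R$. Choose a shortest one, say
$x_wa_w^1a_w^2\cdots$, and put $A_w=\{a_w^1,\ldots,a_w^{s-1}\}$. By this choice $\{x_w\}\cup A_w$
induces a path. For $w'\ne w$ in $R$, the sets $\{x_w\}\cup A_w$ and $A_{w'}$ are disjoint and no
edge joins them, since otherwise there would be an ear of length at most $2s-1$. By \eqref{eq:far}
the sets $A_w$ miss $\bar Z$, and no edge joins $Z$ to $\bar Z$. Since $n=4m+4(s-1)$, the sets $Z$,
$\bar Z$ and the four sets $A_w$ partition $V(\G)$.

If $a_w^j\in A_w$ is adjacent to $y_i$, then \eqref{eq:far} forces $j=s-1$ and $i=w$. Finally,
$a_w^s\notin Z$ by \eqref{eq:ear}, and $a_w^s$ lies in none of the sets $A_{w'}$. Hence
$a_w^s=y_w$, and (iv) follows. \qed

It remains to describe $H$. We denote its distance function by $d_H$. An edge $y_iy_j$ of $H$ is
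{\em regular} if $j=i\pm1$, and {\em irregular} otherwise. A gap $[w,w+g]$ of $R$ is {\em full} if
$y_wy_{w+1}\cdots y_{w+g}$ is a path of $H$. By Lemma~\ref{lem:legs}, a full gap of length $g$
yields a cycle of length $2g+2s<2D$. The choice of $Z$ thus implies that
\begin{equation}
\label{eq:full}
  g\le m-s \qquad\hbox{for every full gap of length } g .
\end{equation}

\begin{lemma}
\label{lem:H}
Let $\G$ be as in Convention~\ref{conv2}. Then the following hold.
\begin{itemize}
\item[(i)] If $w\in R$, then $d_H(y_w,y_j)\ge\|j-w\|$ for all $j$. In particular, all edges of $H$
at $y_w$ are regular.
\item[(ii)] If $w\in R$ and $y_w$ is adjacent to $y_{w+1}$ (respectively $y_{w-1}$), then the gap
beginning (respectively ending) at $w$ is full.
\item[(iii)] Suppose that $H$ has an irregular edge. Then $s=1$, and the indices can be rotated so
that $[0,m-1]$ is a full gap and $y_iy_{-i-1}$ is an edge for some $i$ with $0<i<m-1$. Moreover,
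for $0\le a\le m-1$ the only possible irregular edge at $y_a$ is $y_ay_{-a-1}$.
\end{itemize}
\end{lemma}
\proof
(i) We have $s+d_H(y_w,y_j)\ge d(x_w,y_j)$, and so \eqref{eq:far} applies.

\smallskip\noindent
(ii) By symmetry we may assume that $w=0$ and that $y_0$ is adjacent to $y_1$. The antipode of
$x_{m-1}$ is $y_{-1}\ne y_1$, so $d(y_1,x_{m-1})\le m+s-1$. By Lemma~\ref{lem:legs}(iv), a shortest
path from $y_1$ to $x_{m-1}$ begins with a path $P$ in $H$ from $y_1$ to some $y_v$, $v\in R$, and
continues in $s$ steps to $x_v$. By Lemma~\ref{lem:legs}(i) the rest of it has length $m-\|v+1\|$.
Using (i), we see that the length $\ell$ of $P$ satisfies
$$
  \|v-1\|\le \ell\le\|v+1\|-1 .
$$
It follows that $1\le v\le m-1$ and $\ell\le v$. Since $d_H(y_0,y_v)\ge v$, the path $P$ avoids
$y_0$. Adding the edge $y_0y_1$ we obtain a $y_0$-$y_v$ path $P'$ of length at most $v+1$. By (i)
and \eqref{eq:arc}, all vertices of $P'$ are among $y_0,\ldots,y_v$, so its length is exactly $v$.
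If $y_j$ is reached after $r$ steps of $P'$, then (i) gives $j\le r$ and $v-j\le v-r$. Thus
$P'=y_0y_1\cdots y_v$. As $v\in R$, the gap beginning at $0$ is full.

\smallskip\noindent
(iii) Since $\G$ is connected, every component of $H$ meets the set $\{y_w\mid w\in R\}$. Among
the ends of irregular edges choose a vertex $y_i$ that is closest to this set in $H$. By (i) we
have $i\notin R$. A shortest path in $H$ from this set to $y_i$ uses only regular edges and meets
the set only in its first vertex. Hence the gap containing $i$ is full by (ii). Rotate the indices
so that this gap is $[0,g]$.

Let $y_ay_j$ be any irregular edge with $0\le a\le g$. By (i) we have $0<a<g$ and
$$
  \|j\|\le a+1,\qquad \|j-g\|\le g-a+1 .
$$
For $j\in[0,g]$ these inequalities would make the edge regular. So $j=-u=g+v$ in $\ZZ_{2m}$, where
$u,v$ are positive integers with $u+v=2m-g$. Now $\|j\|=\min\{u,g+v\}$ and $g+v>a+1$, whence
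$u\le a+1$. In the same way $v\le g-a+1$. Adding, we get $2m-g\le g+2$. By
Lemma~\ref{lem:legs}(ii) equality must hold, so $g=m-1$ and $j=-a-1$. Finally, $s=1$ by
\eqref{eq:full}. \qed

We now introduce the graphs that occur in the classification.

\begin{construction}
\label{constr}
{\em Let $m\ge 2$ and $s\ge 1$ be integers and let $\emptyset\ne R\subseteq\ZZ_{2m}$. The graph
$L(m,s,R)$ consists of two disjoint cycles $x_0x_1\cdots x_{2m-1}$ and $y_0y_1\cdots y_{2m-1}$,
together with an $x_w$-$y_w$ path of length $s$, with new inner vertices, for each $w\in R$. The
triple $(m,s,R)$ is {\em admissible} if one of the following holds.
\begin{itemize}
\item[(a)] $s=1$, and every gap of $R$ has length at most $m-1$.
\item[(b)] $s\ge 2$, and $R=\{0,g,m,m+g\}$ with $2\le g\le m-2$.
\end{itemize}
In case (a) the graph is the prism $C_{2m}\,\square\,K_2$ with the rungs outside $R$ deleted. In
case (b) it is the $3$-cube with its three classes of parallel edges replaced by paths of lengths
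$g$, $m-g$ and $s$. A cube subdivided in this way with one of the three lengths equal to $1$ is
covered by (a).}
\end{construction}

\begin{theorem}
\label{thm:constr}
If $(m,s,R)$ is admissible, then $L(m,s,R)$ is an even graph of diameter $D=m+s$ and order $4D-4$,
in which $y_i$ is the antipode of $x_{i+m}$.
\end{theorem}
\proof
The order is $4m+|R|(s-1)=4D-4$. From the definition we see that
$d(x_i,x_j)=d(y_i,y_j)=\|i-j\|$ and that
\begin{equation}
\label{eq:L}
  d(x_i,y_j)\ge s+\|i-j\|,
\end{equation}
with equality if and only if some shortest arc from $i$ to $j$ meets $R$.

Consider case (a). If $\|i-j\|=m$, then both arcs from $i$ to $j$ meet $R$, so $d(x_i,y_j)=m+1$.
Let $\|i-j\|<m$. If the shortest arc meets $R$, then $d(x_i,y_j)\le m$. If it does not, then $i$
and $j$ lie in one gap, of length $g\le m-1$. The vertices $x_i$ and $y_j$ then lie on a cycle of
length $2g+2\le 2m$, and again $d(x_i,y_j)\le m$.

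In case (b) identify the vertices with the integer points on the edges of the box
$[0,g]\times[0,m-g]\times[0,s]$, and let $p^*$ be the reflection of $p$ in the centre of the box.
Any two edges of the box lie on a common face or on a common centrally symmetric hexagon of edges.
A face gives a cycle of length less than $2D$. A hexagon gives a cycle of length $2D$ on which the
vertex opposite to $p$ is $p^*$. Hence $d(p,p^*)\le D$, and $d(p,q)<D$ for $q\ne p^*$. On the other
hand, every path from $p$ to $p^*$ contains a corner of the box, and the $\ell_1$-distances from any
corner to $p$ and to $p^*$ add up to $D$. Thus $d(p,p^*)=D$. Finally, $x_{i+m}^*=y_i$. \qed

\begin{theorem}
\label{thm:class}
Let $\G$ be an even graph of diameter $D$ that is not a cycle. Then $\G$ has order $4D-4$ if and
only if it is isomorphic to $L(m,s,R)$ for an admissible triple $(m,s,R)$ with $m+s=D$.
\end{theorem}
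\proof
One direction is Theorem~\ref{thm:constr}. For the other, let $\G$ be as in
Convention~\ref{conv2}.

Suppose first that $s\ge 2$. All edges of $H$ are regular by Lemma~\ref{lem:H}(iii). For
$i\notin R$ the vertex $y_i$ has at least two neighbours, all of them in $H$, so every gap of
length at least $2$ is full. By Lemma~\ref{lem:legs}(iii) the gaps have lengths $g,m-g,g,m-g$,
where we may take $g\le m-g$. Assume that $g=1$. By \eqref{eq:full} no gap of length $m-1$ is full,
so $m=2$ and $H$ has no edges. But then $y_0$ has degree $1$, which is impossible. Hence
$2\le g\le m-2$, all gaps are full, and $H$ is the cycle $y_0y_1\cdots y_{2m-1}$. This is again a
short cycle of maximum length. Repeating the argument with $H$ in place of $Z$ shows that $Z$ has
no chords. Therefore $\G\cong L(m,s,R)$.

For the rest of the proof let $s=1$, so that $D=m+1$.

\medskip\noindent
{\bf Claim 1:} If all edges of $H$ are regular, then $H$ is the cycle $y_0y_1\cdots y_{2m-1}$.

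\noindent
Suppose that, say, $y_0y_1$ is not an edge. Then a path from $y_0$ to $y_{m-1}$ inside $H$ has
length $m+1$. By \eqref{eq:far}, a path between these vertices through some $x_j$ has length at
least $2+\|j\|+\|j-(m-1)\|\ge m+1$. So $y_{m-1}$ is the antipode of $y_0$. But that antipode is
$x_m$, a contradiction.

\medskip\noindent
{\bf Claim 2:} $\G$ has an induced cycle of length $2m$.

\noindent
If all edges of $H$ are regular, take $H$. Otherwise, with the indices as in
Lemma~\ref{lem:H}(iii), take $x_0\cdots x_{m-1}y_{m-1}\cdots y_0$. This cycle has no chords by
Lemma~\ref{lem:legs}(i),(iv) and Lemma~\ref{lem:H}(i).

\medskip\noindent
By Claim 2 we may choose $Z$ to be induced. If now all edges of $H$ are regular, then
$\G\cong L(m,1,R)$ by Claim 1, and the triple is admissible by Lemma~\ref{lem:legs}(ii).

Assume therefore that $H$ has an irregular edge, and take the indices and the number $i$ from
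Lemma~\ref{lem:H}(iii). Put $t=m-1=D-2$. For $0\le a\le t$ write $x'_a=x_{-a-1}$ and
$y'_a=y_{-a-1}$, and say that $x_a,x'_a,y_a,y'_a$ have {\em height} $a$. In this notation
$$
  y_a \hbox{ is the antipode of } x'_{t-a},\qquad y'_a \hbox{ is the antipode of } x_{t-a},
$$
and $y_iy'_i$ is an edge, where $0<i<t$. Let $Y'=\{y'_0,\ldots,y'_t\}$. By
Lemmas~\ref{lem:legs}(iv) and~\ref{lem:H}(iii), the edges with no end in $Y'$ are those of $Z$ and
of the path $x_0y_0y_1\cdots y_tx_t$, while every edge with exactly one end in $Y'$ has the form
$y_ay'_a$ or $x'_ay'_a$.

\medskip\noindent
{\bf Claim 3:} $\la Y'\ra$ is the path $y'_0y'_1\cdots y'_t$.

\noindent
We first show that $d(x_0,y'_a)=a+2$. For $a=t$ the two vertices are antipodal. For $a<t$, the
neighbour $x_{t-a-1}$ of $x_{t-a}$ is at distance $D-1$ from $y'_a$, so some shortest path from
$x_{t-a}$ to $y'_a$ passes through it. Since $x_1,\ldots,x_{t-1}$ have degree $2$, this path
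continues to $x_0$. Hence $d(x_0,y'_a)=D-(t-a)=a+2$.

Consequently the edges of $\la Y'\ra$ join vertices of consecutive heights, and no edge of $\G$
changes the height by more than $1$. A path from $y'_0$ to $y'_t$ that leaves $Y'$ contains two
edges that preserve the height, so its length is at least $t+2=D$. As $y'_0$ and $y'_t$ are not
antipodal, they are joined by a path inside $Y'$. This proves Claim 3.

\medskip\noindent
If $x'_by'_b$ were an edge with $0<b<t$, then by Claim 3
$$
  D=d(y_i,x'_{t-i})\le 2+|i-b|+|b-(t-i)|=2+\max\{|t-2i|,|t-2b|\}<D .
$$
Thus $R\subseteq\{0,m-1,m,2m-1\}$, and equality holds by Lemma~\ref{lem:legs}(ii). That is,
$x'_0y'_0$ and $x'_ty'_t$ are edges. We conclude that $\G$ consists of the two disjoint cycles
$$
  Z_1=x_0\cdots x_ty_t\cdots y_0 \qquad\hbox{and}\qquad Z_2=x'_0\cdots x'_ty'_t\cdots y'_0
$$
of length $2m$, together with some edges of the form $vv'$, $v\in Z_1$. So $\G\cong L(m,1,R_1)$ for
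some set $R_1$. This triple is admissible by Lemma~\ref{lem:legs}(ii), applied with $Z_1$ in place
of $Z$. \qed

\section{Applications}
\label{sec:appl}

We record three consequences of Theorems~\ref{thm:bound} and~\ref{thm:class}. The first determines
all possible orders of even graphs of a given diameter.

\begin{corollary}
Let $D\ge 2$. An even graph of order $n$ and diameter $D$ exists if and only if $n=2D$, or $n$ is
even and $n\ge 4D-4$.
\end{corollary}
\proof
The condition is necessary by Proposition~\ref{basic}(i) and Theorem~\ref{thm:bound}. For $n=2D$
take the cycle. For even $n\ge 4D-4$ the graphs were constructed in \cite{GV}. \qed

\begin{corollary}
\label{cor:nonbip}
Let $\G$ be an even graph of diameter $D\ge 2$ that is not bipartite or has a vertex of degree at
least $4$. Then $\G$ has at least $4D-2$ vertices. In both cases the bound is sharp for every $D$.
\end{corollary}
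\proof
Even cycles and the graphs $L(m,s,R)$ are bipartite and have maximum degree at most $3$. So the
order exceeds $4D-4$, and it is even. For sharpness, take $\ZZ_{4D-2}$ with $i$ adjacent to $i\pm1$
and $i\pm2$. This graph is $4$-regular and contains triangles. The distance from $i$ to $j$ is
$\lceil\|i-j\|/2\rceil$, which attains its maximum $D$ only for $j=i+2D-1$. \qed

A {\em partial cube} is an isometric subgraph of a hypercube. By a theorem of Djokovi\'c
\cite{Dj}, for every edge $uv$ of a partial cube the set of vertices closer to $u$ than to $v$ is
convex, that is, it contains all shortest paths between its members. Fukuda and Handa \cite{FH}
asked whether every even partial cube is harmonic (see also \cite{KK}). The next result extends the
characterizations in \cite{AA,Po}, and it shows that a counterexample to that question must have at
least $4D-2$ vertices.

\begin{corollary}
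Let $\G$ be an even graph of diameter $D\ge 3$ and order $4D-4$. If $\G$ is symmetric, or if $\G$
is a partial cube, then $\G\cong C_{2D-2}\,\square\,K_2$.
\end{corollary}
\proof
By Theorem~\ref{thm:class} we may take $\G=L(m,s,R)$ with $(m,s,R)$ admissible. If $R=\ZZ_{2m}$,
then $s=1$ and $\G$ is the prism. Otherwise we may assume that $[0,g]$ is a gap with $g\ge 2$. Then
\eqref{eq:L} is strict for $i=j=1$, and since $\G$ is bipartite, $d(x_1,y_1)\ge s+2$. Hence
$d(x_1,y_1)+d(x_1,\bar y_1)\ge s+2+m>D$, and $\G$ is not symmetric. Furthermore, $y_1$ and
$y_{m+1}=\bar x_1$ are both closer to $x_0$ than to $x_1$. The vertex $y_g$ lies on a shortest path
between them, but it is closer to $x_1$. So $\G$ is not a partial cube. \qed

\section{Directions for future research}
\label{sec:research}

The next possible order after $4D-4$ is $4D-2$. By Corollary~\ref{cor:nonbip}, this is where odd
cycles and vertices of degree $4$ first appear.

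\begin{problem}
Classify the even graphs of diameter $D$ and order $4D-2$.
\end{problem}

For $D\ge 3$ our results show that the smallest even graphs of minimum degree $3$ and $4$ have
orders $4D-4$ and $4D-2$, respectively. For every even $k$, the $(k/2)$-th power of the cycle of
length $k(D-1)+2$ is a $k$-regular even graph of diameter $D$. By Menger's theorem no $k$-connected
graph of diameter $D$ is smaller, but we do not know how much can be saved when only the degrees
are prescribed.

\begin{problem}
For $k\ge 5$, determine the smallest order of an even graph of diameter $D$ and minimum degree $k$.
\end{problem}

\end{document}
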